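# Infinite-Dimensional Linear Dynamical Systems with Chaotic Minimal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract:** Fu and Duan showed that a backward shift and a translation flow are chaotic in the senses of Li–Yorke and Wiggins. We replace these two examples by a theorem about every operator on a separable Hilbert or nuclear Fréchet space. Let $D$ be the average over the unit circle of the dimensions of the eigenspaces. The mean dimensions of the compact minimal sets then fill exactly the interval $[0,D]$. If $D>0$, there are minimal sets of infinite entropy which are chaotic in both senses. If $D=0$, every compact invariant set has zero entropy. We also treat semigroups, and give applications to band-limited functions and to topological conjugacy.

## 1. Introduction

Fu and Duan [FD] proved that two linear systems are chaotic in the senses of Li–Yorke and Wiggins: the backward shift on sequences in a separable Fréchet space, and translation on $C(\mathbb R)$. They attributed this to the infinite number of freedoms. They also took the shift's continuum of eigenvalues as a sign of complexity.

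Which linear systems carry such chaos on compact sets, and how many freedoms take part in it? The number of freedoms per unit time is measured by mean dimension [Gr, LW]. For an operator $T$ on a real space, put
$$D(T)=\int_{\mathbb T}\dim_{\mathbb C}\ker(T-\lambda)\,d\lambda\in[0,\infty],$$
where kernels are taken in the complexification and $d\lambda$ is normalized Lebesgue measure. For a class of spaces containing all separable Hilbert spaces and nuclear Fréchet spaces, we prove:

**(A)** Every compact invariant set has mean dimension at most $D(T)$.

**(B)** Every $\alpha$ with $0<\alpha\le D(T)$ is the mean dimension of a compact *minimal* set. This set has infinite entropy and is chaotic in both senses.

**(C)** Some compact invariant set has positive entropy if and only if the unimodular eigenvalues have positive Lebesgue measure.

Much has been learned since [FD]. Li–Yorke chaos of operators was characterized in [BBMP], with no compactness requirement. Unimodular eigenvectors give invariant Gaussian measures [BG, BM], but these have unbounded support. Compact invariant sets with specification arise from the Frequent Hypercyclicity Criterion [BMP]. Entropy has been studied under this criterion, under specification, and for particular classes of operators [BKT, BK, LSV]. Both the criterion and specification provide dense periodic points, whereas (B) needs no nonzero periodic point.

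The closest results to (B) concern particular spaces. In $[0,1]^{\mathbb Z}$, Dou [Do] constructed minimal subshifts of every mean dimension below $1$, and Jin and Qiao [JQ] reached $1$. Functions band-limited to $[-c,c]$ have mean dimension $2c$ [JQT], and Zhao [Zh] found minimal subsystems of every smaller mean dimension. In general, minimal subsystems need not attain the top value [WZ]. We obtain the whole closed interval for every operator in our class. In particular, we reach the endpoint in Zhao's theorem and replace $[-c,c]$ by any closed symmetric set, even a nowhere dense one.

Several ideas are borrowed. Gromov [Gr] related mean dimension to von Neumann dimension. Geiger and Koch [GK] bounded the information dimension of a process by the average rank of its spectral density. Extracting eigenvectors from covariances goes back to Flytzanis [Fl]. Gaussian correlation is used here as in vector balancing [Gi], and shattering as in [GW, KL]. Building minimal sets by repeating patterns on sparse windows follows [LW].

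Section 2 treats operators and Section 3 treats semigroups. Section 4 gives applications and shows that (B) and (C) fail on some Banach spaces.

## 2. Construction of Chaotic Minimal Sets: Discrete Case

Let $T$ be a continuous map of a metric space $(X,\rho)$. A nonempty compact set $K$ is *invariant* if $TK\subseteq K$. It is *minimal* if, in addition, every forward orbit in $K$ is dense in $K$.

**Definition 1.** $K$ is *Li–Yorke chaotic* if it contains an uncountable set of nonwandering, non-periodic points in which all $x\ne y$ satisfy
$$\liminf_n\rho(T^nx,T^ny)=0<\limsup_n\rho(T^nx,T^ny).$$

**Definition 2.** $K$ is *Wiggins chaotic* if $T|_K$ is topologically transitive and has sensitive dependence on initial conditions.

**Definition 3.** Put $\rho_N(x,y)=\max_{0\le n<N}\rho(T^nx,T^ny)$. Let $\operatorname{Widim}_\varepsilon(K,\rho_N)$ be the least dimension of a compact metric space receiving a continuous map from $K$ whose fibres have $\rho_N$-diameter less than $\varepsilon$. The *mean dimension* of $K$ is
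$$\operatorname{mdim}K=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac1N\operatorname{Widim}_\varepsilon(K,\rho_N).$$
It is invariant under topological conjugacy.

*Remark 1.* A minimal set of positive entropy is chaotic in both senses. It is transitive, and it is sensitive because a minimal system is either sensitive or equicontinuous [AY]. A surjective map of a compact metric space with positive entropy has an uncountable set as in the displayed condition of Definition 1 [BGKM]. All points of an infinite minimal set are nonwandering and non-periodic.

From now on, $T$ is a continuous linear operator on a real separable Fréchet space $X$. We assume that $X$ is *Hilbertizable*: its topology is given by seminorms $p_1\le p_2\le\cdots$ which come from semi-inner products. Hilbert spaces and nuclear Fréchet spaces have this property.

Put $m(\lambda)=\dim\ker(T-\lambda)$ in $X_{\mathbb C}$. The set $\{m\ge j\}$ is the projection of the Borel set of all $(\lambda,y_1,\dots,y_j)$ with $y_1,\dots,y_j$ independent in $\ker(T-\lambda)$. By the Jankov–von Neumann theorem [Ke, 18.1], it is Lebesgue measurable, and the $y_i$ can be selected measurably. So $D(T)=\int m$ is defined.

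*Remark 2.* A complex space is regarded as a real one. Then $D(T)=2\int\dim_{\mathbb C}\ker(T-\lambda)\,d\lambda$, with kernels taken in $X$ itself.

A *Hilbert subspace* is a separable Hilbert space $(H,\|\cdot\|)$ continuously embedded in $X$. A *complete orbit* is a sequence $(f(n))_{n\in\mathbb Z}$ with $Tf(n)=f(n+1)$. Fix continuous functionals $\varphi_1,\varphi_2,\dots$ separating the points of $X$, and put $L^{(d)}=(\varphi_1,\dots,\varphi_d)$. For a continuous linear map $L:X\to\mathbb R^d$, write
$$L_Nx=(Lx,LTx,\dots,LT^{N-1}x)\in\mathbb R^{dN}.$$
The Euclidean norm is $|\cdot|$ and the maximum norm is $|\cdot|_\infty$.

We begin with the upper bound.

**Proposition 2.1.** *Let $H$ be a Hilbert subspace, and let $m_0$ be measurable with $\dim(H_{\mathbb C}\cap\ker(T-\lambda))\le m_0(\lambda)$ a.e. Put $D=\int m_0$. If a compact invariant set $K$ is a bounded subset of $H$, then $\operatorname{mdim}K\le D$. If $D=0$, then $K$ has zero entropy.*

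*Proof.* Assume $D<\infty$, and fix $\varepsilon>0$. By compactness, a large multiple $L$ of some $L^{(d)}$ satisfies
$$x,y\in K,\quad |Lx-Ly|_\infty\le3\ \Longrightarrow\ \rho(x,y)<\varepsilon.\tag{1}$$
Fix $0<\eta<1$ and put $t=(D+\eta)/\eta^2$. For a positive semidefinite matrix $\Sigma$ with eigenvalues $s_i$, define
$$\tau(\Sigma)=\sum_i\min(1,ts_i)=\min_{0\le P\le I}\big[\operatorname{tr}P+t\operatorname{tr}((I-P)\Sigma)\big].$$
The function $\tau$ is continuous, concave, unitarily invariant and at most the rank. Block diagonal choices of $P$ show that $\tau(\Sigma)$ is at most the sum of $\tau$ over the diagonal blocks of $\Sigma$. For a probability measure $\nu$ on $K$, put $\Sigma_N(\nu)=\int(L_Nx)(L_Nx)^*d\nu$.

*Step 1: if $\mu$ is invariant, then $\limsup_M\tau(\Sigma_M(\mu))/M\le D$.* Put
$$S_M(\lambda,x)=M^{-1/2}\sum_{n=0}^{M-1}\lambda^{-n}T^nx,\qquad F_M(\lambda)=\int(LS_M)(LS_M)^*\,d\mu(x).$$
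The vectors $M^{-1/2}((\lambda\zeta)^n)_{0\le n<M}$ with $\zeta^M=1$ form an orthonormal basis of $\mathbb C^M$. In this basis the diagonal blocks of $\Sigma_M(\mu)$ are the matrices $F_M(\lambda\zeta)$. Averaging over $\lambda$ gives
$$\frac1M\tau(\Sigma_M(\mu))\le\int\tau(F_M(\lambda))\,d\lambda.\tag{2}$$

By invariance of $\mu$ and Herglotz's theorem, $\int\|S_M\|^2d\mu$ and the entries of $F_M$ are Fejér means of finite measures on $\mathbb T$. So they have finite limits for a.e. $\lambda$. Fix such a $\lambda$, let $F=\lim F_M(\lambda)$, and for $v\in\mathbb C^d$ put
$$y_M=\int S_M\,\big((LS_M)^*v\big)\,d\mu\in H_{\mathbb C}.$$
By the Cauchy–Schwarz inequality, $(y_M)$ is bounded in $H_{\mathbb C}$. Also $Ly_M=F_M(\lambda)v\to Fv$. Since
$$(T-\lambda)S_M=M^{-1/2}(\lambda^{1-M}T^Mx-\lambda x),$$
we have $(T-\lambda)y_M\to0$. A weak cluster point $y$ therefore lies in $H_{\mathbb C}\cap\ker(T-\lambda)$ and satisfies $Ly=Fv$. Hence $\tau(F)\le\operatorname{rank}F\le m_0(\lambda)$ a.e. Bounded convergence in (2) finishes the step.

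*Step 2: $\limsup_N\max_\nu\tau(\Sigma_N(\nu))/N\le D$.* We use Misiurewicz's averaging argument. Take maximizers $\nu_N$. Pass to a subsequence which realizes the upper limit and along which $\frac1N\sum_{j<N}T^j_*\nu_N$ converges. Its limit $\mu$ is invariant.

Fix $M$. For each residue modulo $M$, split $[0,N)$ into windows $[j,j+M)$, with $j$ in that residue class, and at most $2M$ leftover times. Summing the block inequality over the residues gives
$$M\tau(\Sigma_N(\nu_N))\le\sum_{j=0}^{N-M}\tau(\Sigma_M(T^j_*\nu_N))+2dM^2.$$
By concavity and continuity, the upper limit in question is at most $\tau(\Sigma_M(\mu))/M$. Now apply Step 1.

*Step 3.* The expression $\operatorname{tr}P+t\operatorname{tr}((I-P)\Sigma_N(\nu))$ is continuous and affine in each of $P$ and $\nu$. By Step 2 and the minimax theorem, for large $N$ there is a real symmetric $0\le P\le I$ with
$$\operatorname{tr}P+t\langle(I-P)y,y\rangle\le(D+\eta)N\qquad(y\in L_NK).$$
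Let $\Pi$ be the spectral projection of $P$ for $[1-\eta,1]$. Then $\operatorname{rank}\Pi\le(D+\eta)N/(1-\eta)$ and $I-\Pi\le(I-P)/\eta$. Thus $|y-\Pi y|^2\le\eta N$ on $L_NK$.

Apply $\chi(s)=\operatorname{sgn}(s)(|s|-1)_+$ coordinatewise, and set
$$\Psi(y)=\Pi y+\chi(y-\Pi y).$$
Then $|\Psi(y)-y|_\infty\le1$, and the second summand has at most $\eta N$ nonzero coordinates. So $\Psi(L_NK)$ lies in a union of $\binom{dN}{\lfloor\eta N\rfloor}$ subspaces, each of dimension at most
$$k=\Big(\frac{D+\eta}{1-\eta}+\eta\Big)N.$$
By (1), $\operatorname{Widim}_\varepsilon(K,\rho_N)\le k$. Letting $\eta\to0$ and then $\varepsilon\to0$ gives $\operatorname{mdim}K\le D$.

Finally, $\Psi(L_NK)\subseteq[-b,b]^{dN}$ with $b$ independent of $N$ and $\eta$. Points with $\rho_N(x,y)\ge\varepsilon$ have images at maximum distance greater than $1$. By volume comparison, an $(N,\varepsilon)$-separated set has at most $\binom{dN}{\lfloor\eta N\rfloor}(4b+1)^k$ points. If $D=0$, the exponential growth rate of this bound tends to $0$ with $\eta$. ∎

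Next we turn eigenvectors into square-summable orbits.

**Proposition 2.2.** *Let $0<\alpha\le D(T)$. There are a Hilbert subspace $H$, whose unit ball is compact in $X$, and complete orbits $a_1,a_2,\dots$ in $H$ such that:*

1. *$\sum_{i,n}\|a_i(n)\|^2<\infty$.*
2. *The matrices $\Phi_d(\lambda)=\sum_n\lambda^{-n}\big(\varphi_j(a_i(n))\big)_{j,i\le d}$ satisfy $\int\operatorname{rank}\Phi_d\to\alpha$ as $d\to\infty$.*
3. *The hypothesis of Proposition 2.1 holds with $\int m_0=\alpha$.*

*Proof.* We first select eigenvectors measurably on the upper half circle.

- If $\alpha=D(T)$, select $j$ independent eigenvectors on $\{m\ge j\}$, for every $j$.
- If $\alpha<D(T)$, choose an integer $k$ and an arc $J$, symmetric about the real axis, with $\int_J\min(m,k)=\alpha$. Select $\min(m,k)$ independent eigenvectors on the upper half of $J$.

By Lusin's theorem, split each selection, up to a null set, into countably many pieces with compact range. Extend each piece by zero, and then to the lower half circle by conjugation. This gives bounded measurable fields $E_i(\lambda)\in\ker(T-\lambda)$ with $E_i(\bar\lambda)=\overline{E_i(\lambda)}$. Their span $V_\lambda$ satisfies $\int\dim V_\lambda=\alpha$. Rescale so that $p_i(E_i)\le2^{-i}$, and put
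$$a_i(n)=\int\lambda^nE_i(\lambda)\,d\lambda\in X.$$
These are complete orbits, and $\Phi_d=(\varphi_j(E_i))_{j,i\le d}$ a.e. The rank of $\Phi_d(\lambda)$ increases to $\dim V_\lambda$, which proves (2).

Choose $c_l>0$ such that $\|x\|_0^2=\sum_lc_lp_l(x)^2$ satisfies $\sum_i\int\|E_i\|_0^2<\infty$.

If $\alpha<D(T)$, we enlarge this norm to exclude unwanted eigenvectors. Let $R_d(\lambda)$ be the orthogonal projection of $\mathbb C^d$ onto $(L^{(d)}V_\lambda)^\perp$. Its Fejér means $R_{d,M}(\lambda)=\sum_{|n|<M}\lambda^nR_{d,M,n}$ have real coefficients, have norm at most $1$, and converge a.e. to $R_d$. Define
$$\Lambda_{d,M}=\sum_{|n|<M}R_{d,M,n}L^{(d)}T^{n+M}.$$
For $y\in\ker(T-\lambda)$ we have $|\Lambda_{d,M}y|=|R_{d,M}(\lambda)L^{(d)}y|$. By dominated convergence, $\sum_i\int|\Lambda_{d,M}E_i|^2\to0$ as $M\to\infty$. So we can add to $\|x\|_0^2$ infinitely many terms $|\Lambda_{d,M}x|^2$ for each $d$, while keeping $\sum_i\int\|E_i\|_0^2$ finite.

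Now, for a.e. $\lambda$, every $y\in\ker(T-\lambda)$ with $\|y\|_0<\infty$ has $L^{(d)}y\in L^{(d)}V_\lambda$ for all $d$. Since $V_\lambda$ is finite-dimensional, this forces $y\in V_\lambda$.

In both cases $H_0=\{x:\|x\|_0<\infty\}$ is a Hilbert subspace, and it satisfies (3) with $m_0=\dim V_\lambda$. Bessel's inequality gives $\sum_{i,n}\|a_i(n)\|_0^2<\infty$. Take an orthonormal basis $(e_l)$ of $H_0$. Choose $1\le r_l\to\infty$ so slowly that (1) holds for the norm $\|x\|^2=\sum_lr_l\langle x,e_l\rangle_0^2$. The resulting space $H\subseteq H_0$ has the required properties. ∎

The next proposition places many orbits inside one minimal set. The only cost is that these orbits must be small on a sparse set of times.

**Proposition 2.3.** *Let $H$ be a Hilbert subspace whose unit ball is compact in $X$. Let $\mathcal F$ be a countable set of complete orbits in $\ell^2(\mathbb Z;H)$. Let $(v_n)_{n\in\mathbb Z}$ be nonnegative and summable, and let $\kappa:(0,1]\to(0,\infty)$ be any function. Then there are a minimal set $K$ bounded in $H$, a point $z\in K$, a function $w:\mathbb Z\to(0,1]$ and a constant $C$ such that:*

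1. *$\sum_{m=0}^{N-1}\sum_{n\in\mathbb Z}\kappa(w(n))v_{n-m}\le CN$ for all $N\ge1$.*
2. *$z+f(0)\in K$ whenever $f\in\mathcal F$ and $\|f(n)\|\le w(n)$ for all $n$.*

*Proof.* List $\mathcal F\cup\{0\}$ as $f_1,f_2,\dots$, with each element occurring infinitely often. Put $\varepsilon_j=2^{-j}$.

Call a sequence $u$ in $H_{\mathbb C}$ *twisted periodic* if $u(n+P)=\omega u(n)$ for some $P\ge1$ and $\omega\in\mathbb T$. Let $y$ be a finite sum of such sequences. Call $s$ an *$\varepsilon$-period* of $y$ if $\sup_n\|y(n+s)-y(n)\|<\varepsilon$. By recurrence of torus rotations, the $\varepsilon$-periods lying in any given nonzero subgroup of $\mathbb Z$ have bounded gaps.

We construct complete orbits $z_j$, each a finite sum of twisted periodic ones, and functions $w_j\ge\varepsilon_j$ of period $N_j$. Start with $z_0=0$, $w_0=1$ and $N_0=1$.

At stage $j$, put $h_j=f_j$ if $\|f_j(n)\|\le w_{j-1}(n)$ for all $n$, and $h_j=0$ otherwise. Choose $M_j\ge j$ with
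$$\sum_{|n|>M_j}\|h_j(n)\|^2<\varepsilon_j^2.$$
Choose an $\varepsilon_j$-period $t_j\ge4M_j$ of $z_{j-1}$ which is a multiple of $N_{j-1}$. Set
$$N_j=2t_j,\qquad W_j=t_j+\{-M_j,\dots,M_j\}+N_j\mathbb Z.$$
We take $t_j$ so large that
$$\kappa(\varepsilon_j)\sum_{m=0}^{N-1}\sum_{n\in W_j}v_{n-m}\le\varepsilon_jN\qquad\text{for all }N\ge1.\tag{3}$$
This is possible. For $N\le t_j/2$, the double sum is at most $N\sum_{|n|\ge t_j/4}v_n$. For $N>t_j/2$, it is at most $3(2M_j+1)(N/t_j)\sum_nv_n$. Put $w_j=\varepsilon_j$ on $W_j$ and $w_j=w_{j-1}$ elsewhere.

For each $n$, the series
$$u_\omega(n)=\sum_{k\in\mathbb Z}\omega^{-k}h_j(n+kN_j)$$
converges in $L^2(d\omega;H_{\mathbb C})$. Its partial sums are complete orbits, and a subsequence of them converges a.e. for all $n$. So for a.e. $\omega$, the sequence $u_\omega$ is a complete orbit with $u_\omega(n+N_j)=\omega u_\omega(n)$. By Parseval's identity,
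$$\int\sum_{-t_j\le n<t_j}\|u_\omega(n)-h_j(n)\|^2\,d\omega=\sum_{n\notin[-t_j,t_j)}\|h_j(n)\|^2<\varepsilon_j^2.$$
Fix such an $\omega$ with $\|u_\omega(n)-h_j(n)\|<\varepsilon_j$ on $[-t_j,t_j)$, and define
$$z_j(n)=z_{j-1}(n)+u_\omega(n-t_j).$$

The added term has norm at most $2\varepsilon_j$ off $W_j$. On $W_j$ its norm is at most $w_{j-1}(n)+\varepsilon_j$, because $t_j$ and $N_j$ are periods of $w_{j-1}$. Hence, for all $n$,
$$\|z_j(n)-z_{j-1}(n)\|\le w_{j-1}(n)-w_j(n)+2\varepsilon_j.$$
These bounds telescope. So $z_j$ converges pointwise in $H_{\mathbb C}$ to a complete orbit $z_\infty$, and
$$\|z_\infty(n)-z_j(n)\|\le w_j(n)+2\varepsilon_j.\tag{4}$$
In particular $\|z_\infty(n)\|\le3$. Put $z=\operatorname{Re}z_\infty(0)$. Its orbit closure $K$ in $X$ is compact and bounded in $H$.

Each integer lies in only finitely many $W_j$, so $w=\lim w_j$ is positive. Moreover,
$$\kappa(w(n))\le\kappa(1)+\sum_j\kappa(\varepsilon_j)1_{W_j}(n).$$
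Thus (3) gives assertion 1.

Let $s\ge0$ be an $\varepsilon_j$-period of $z_j$ lying in $N_j\mathbb Z$. Then $t_j+s\in W_j$, so by (4) the vector $z_\infty(t_j+s)$ is within $4\varepsilon_j$ of $z_j(t_j)$. The latter is within $2\varepsilon_j$ of $z_{j-1}(0)+h_j(0)$. Therefore
$$\|T^{t_j+s}z-\operatorname{Re}z_{j-1}(0)-h_j(0)\|\le6\varepsilon_j$$
for a set of $s$ with bounded gaps. Note that $\operatorname{Re}z_{j-1}(0)\to z$.

The stages with $f_j=0$ show that $z$ returns to each of its neighbourhoods with bounded gaps. Hence $K$ is minimal. If $f$ is as in assertion 2, then $h_j=f$ for infinitely many $j$, and so $z+f(0)\in K$. ∎

We can now prove the main result.

**Theorem 2.4.** *Let $T$ be a continuous linear operator on a separable Hilbertizable Fréchet space.*

*(a) Every compact invariant set has mean dimension at most $D(T)$. If $D(T)=0$, every such set has zero entropy.*

*(b) For every $\alpha$ with $0<\alpha\le D(T)$, including $\alpha=\infty$ when $D(T)=\infty$, there is a compact minimal set $K$ with $\operatorname{mdim}K=\alpha$. It has infinite entropy and is both Li–Yorke and Wiggins chaotic.*

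*Proof.* Every compact set is bounded in a Hilbert subspace with norm $(\sum c_lp_l^2)^{1/2}$, for suitable $c_l>0$. So (a) follows from Proposition 2.1 with $m_0=m$.

For (b), take $H$ and $a_i$ from Proposition 2.2. Let $\xi_{i,n}$ be independent standard Gaussian variables. For $r>0$ put
$$\beta(r)=\inf_F\ \mathbb P\Big(\Big\|\sum_{(i,n)\in F}\xi_{i,n}a_i(n)\Big\|\le r\Big),$$
where $F$ ranges over finite sets.

We check that $\beta(r)>0$. Choose a finite set $F_0$ outside which $\sum\|a_i(n)\|^2\le r^2/8$. By Markov's inequality, the sum over $F\setminus F_0$ has norm at most $r/2$ with probability at least $1/2$. Independently, $\sum_{F_0}|\xi_{i,n}|\,\|a_i(n)\|\le r/2$ with a positive probability which does not depend on $F$.

Apply Proposition 2.3 with
$$\kappa(r)=\frac1{r^2\beta(r)},\qquad v_n=\sum_i\|a_i(n)\|^2,$$
and with $\mathcal F$ the set of finite rational combinations of translates of the $a_i$. We obtain $K,z,w,C$. Proposition 2.1 gives $\operatorname{mdim}K\le\alpha$.

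For the reverse inequality, fix $0<\theta<\alpha$. Choose $d$ with $\int\operatorname{rank}\Phi_d>\theta$, and put $L=L^{(d)}$. For $g\in\mathbb R^{dN}$ define
$$f^g(n)=\sum_{i=1}^d\sum_{m=0}^{N-1}g_{i,m}a_i(n-m),\qquad\Gamma=\{g:\|f^g(n)\|\le w(n)\text{ for all }n\}.$$
Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{dN}$.

*Claim 1: $\gamma(\Gamma)\ge e^{-CN}$, and $z+f^g(0)\in K$ for all $g\in\Gamma$.*

Put $\pi_n=\gamma\{\|f^g(n)\|\le w(n)\}$. Then $\pi_n\ge\beta(w(n))$, and Markov's inequality gives
$$-\log\pi_n\le\frac{1-\pi_n}{\pi_n}\le\kappa(w(n))\sum_{m=0}^{N-1}v_{n-m}.$$
The Gaussian correlation inequality [Ro] states that $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for closed convex symmetric sets $A,B$. Hence $\gamma(\Gamma)\ge\prod_n\pi_n\ge e^{-CN}$.

In particular, the convex set $\Gamma$ has interior, so its rational points are dense in it. For these points Proposition 2.3 gives $z+f^g(0)\in K$. Since $K$ is closed, the claim follows.

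Now write $L_Nf^g(0)=G_Ng$. The matrix $G_N$ is block Toeplitz, with $(n,m)$ block $\int\lambda^{n-m}\Phi_d(\lambda)\,d\lambda$.

*Claim 2: for some $s>0$ and all large $N$, the matrix $G_N$ has at least $\theta N$ singular values $\ge s$.*

This is a case of the Avram–Parter theorem, and we include the argument. Put $\psi(x)=\min(1,(x/s-1)_+)$, and let $\psi[A]$ be the sum of $\psi$ over the singular values of $A$. For small $s$ we have $\int\psi[\Phi_d]>\theta$. So it suffices to show that
$$\frac1N\psi[G_N]\to\int\psi[\Phi_d].\tag{5}$$
Mirsky's inequality bounds the $\ell^2$ distance between the singular values of two matrices by their Hilbert–Schmidt distance. Also $\|G_N\|_{HS}\le\sqrt N\|\Phi_d\|_{L^2}$. Hence both sides of (5) are Lipschitz functions of the symbol in $L^2$, uniformly in $N$, and we may assume that the symbol is a trigonometric polynomial.

Then $G_N$ differs in boundedly many bounded entries from a block circulant matrix. That matrix is unitarily equivalent to $\bigoplus_{\zeta^N=1}\Phi_d(\zeta)$. So (5) is the convergence of Riemann sums, and the claim is proved.

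Next we count cells. Put $Y=G_N\Gamma$. Since $w\le1$, we have $Y\subseteq(-b,b)^{dN}$ for an integer $b$ independent of $N$. Fix an integer $q\ge1/s$, and divide $\mathbb R^{dN}$ into cells $\prod_i[k_i/q,(k_i+1)/q)$. A cell with corner $y$ lies within distance $\sqrt{dN}/q$ of $y$. If $s_i$ are the singular values of $G_N$, then
$$\gamma\{G_Ng\in\text{cell}\}\le e^{dN/2}\int e^{-q^2|G_Ng-y|^2/2}\,d\gamma\le e^{dN/2}\prod_i(1+q^2s_i^2)^{-1/2}\le e^{dN/2}(qs)^{-\theta N}.$$
By Claim 1, $Y$ meets at least $e^{-(C+d/2)N}(qs)^{\theta N}$ cells. Keep those whose index vectors $(k_i)$ have the most frequent parity pattern. This leaves a family $\mathcal C$ with
$$|\mathcal C|\ge e^{-C'N}(qs)^{\theta N},\tag{6}$$
where $C'$ is independent of $N$ and $q$. Distinct cells of $\mathcal C$ are at maximum distance at least $1/q$.

Choose $\varepsilon>0$ such that, on $K$, $\rho(x,y)<\varepsilon$ implies $|Lx-Ly|_\infty<1/q$. By Claim 1, $K$ contains an $(N,\varepsilon)$-separated set of size $|\mathcal C|$. So its entropy is at least $\theta\log(qs)-C'$ for every large $q$, and is therefore infinite. By Remark 1, $K$ is chaotic in both senses.

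It remains to find a cube. Encode a cell of $\mathcal C$ by the set $\{(i,j):-bq\le j\le k_i\}$. Recall that a family *shatters* a set $S$ if its members cut out all subsets of $S$. By Pajor's lemma [Pa], a finite family shatters at least as many sets as it has members. Here a shattered set contains at most one pair $(i,j)$ for each $i$. So if the largest shattered set has size $k$, then
$$|\mathcal C|\le2^{dN}(2bq)^k.\tag{7}$$

Let $\{(i,j_i):i\in I\}$ be shattered, with $|I|=k$. Because the parities are fixed, there are numbers $c_i$ and points $g^\sigma\in\Gamma$, for $\sigma\in\{-1,1\}^I$, such that
$$\sigma_i\big((G_Ng^\sigma)_i-c_i\big)\ge\frac1{2q}\qquad(i\in I).$$
For $x\in[-1,1]^I$ put
$$g(x)=\sum_\sigma\Big(\prod_{i\in I}\frac{1+\sigma_ix_i}2\Big)g^\sigma\in\Gamma.$$
The continuous map $x\mapsto z+f^{g(x)}(0)$ takes values in $K$. It sends points on opposite faces to points at $\rho_N$-distance at least $\varepsilon$. By Lebesgue's covering theorem, any continuous map from a $k$-cube to a compact metric space of dimension less than $k$ identifies two points on opposite faces. Hence $\operatorname{Widim}_\varepsilon(K,\rho_N)\ge k$.

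Combining (6) and (7),
$$\operatorname{mdim}K\ge\frac{\theta\log(qs)-C'-d\log2}{\log(2bq)}.$$
Let $q\to\infty$ and then $\theta\to\alpha$. The proof of Theorem 2.4 is complete. ∎

The value $0$ is attained by the minimal set $\{0\}$. So the mean dimensions of minimal sets form exactly the interval $[0,D(T)]$, and (A), (B) and (C) are proved.

## 3. Construction of Chaotic Minimal Sets: Continuous Case

Let $(T_t)_{t\ge0}$ be a strongly continuous semigroup of operators on $X$. The map $(t,x)\mapsto T_tx$ is jointly continuous by the Banach–Steinhaus theorem. The mean dimension and entropy of a compact invariant set are those of $T_1$. The two notions of chaos are defined as before, with real times. For $\xi\in\mathbb R$, put
$$N_\xi=\{y\in X_{\mathbb C}:T_ty=e^{2\pi i\xi t}y\text{ for all }t\ge0\},\qquad D=\int_{\mathbb R}\dim N_\xi\,d\xi.$$
The integrand is measurable for the same reason as $m$.

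**Theorem 3.1.** *Every compact invariant set of the semigroup has mean dimension at most $D$, and has zero entropy if $D=0$. If $D>0$, the semigroup has a compact minimal set of mean dimension $D$. This set has infinite entropy and is both Li–Yorke and Wiggins chaotic.*

*Proof.* The spaces $N_{\xi+k}$, $k\in\mathbb Z$, are independent subspaces of $\ker(T_1-e^{2\pi i\xi})$. For $y$ in this kernel, the function $t\mapsto e^{-2\pi i\xi t}T_ty$ is continuous and has period $1$. Its $k$th Fourier coefficient lies in $N_{\xi+k}$. By Fejér's theorem, these spaces span a dense subspace of the kernel. Therefore
$$\dim\ker(T_1-e^{2\pi i\xi})=\sum_k\dim N_{\xi+k},$$
and $D(T_1)=D$. The first assertion follows from Theorem 2.4(a).

If $D>0$, take $K$ from Theorem 2.4(b) for $T_1$, with $\alpha=D$. The set $\widehat K=\bigcup_{0\le t\le1}T_tK$ is compact and invariant. Every orbit in it meets $K$, so it is minimal. Since it contains $K$, it has mean dimension $D$ and infinite entropy. Remark 1 applies to semiflows as well, with the uncountable set taken in $K$. ∎

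We apply this to translation, $T_tf(x)=f(x+t)$. For a closed symmetric set $E\subseteq\mathbb R$, let $B(E)$ consist of the real continuous functions with $\sup|f|\le1$ whose distributional Fourier transform is supported in $E$. Frequencies are normalized by $e^{2\pi i\xi x}$, and $B(E)$ has the topology of uniform convergence on compact sets.

**Corollary 3.2.** *For every $0<\alpha\le|E|$, the set $B(E)$ contains a compact minimal set of the translation flow with mean dimension $\alpha$, chaotic in both senses. If $E$ is compact, then $\operatorname{mdim}B(E)=|E|$.*

*Proof.* Let $X_E$ be the Hilbert space of real locally absolutely continuous functions with spectrum in $E$ and
$$\int_{\mathbb R}\frac{f^2+f'^2}{1+x^2}\,dx<\infty.$$
It embeds continuously in $C(\mathbb R)$, and translation is a strongly continuous group on it. The space $N_\xi$ is spanned by $e^{2\pi i\xi x}$ if $\xi\in E$, and is zero otherwise. So $D=|E|$.

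The minimal set given by Theorem 3.1 is invariant under the whole group. Since $f(t)=(T_tf)(0)$, it is uniformly bounded, and a multiple of it lies in $B(E)$. For $\alpha<|E|$, replace $E$ by a set $E\cap[-r,r]$ of measure $\alpha$.

If $E$ is compact, Bernstein's inequality bounds $f'$ and $f''$ uniformly on $B(E)$. Hence $B(E)$ is a compact subset of $X_E$ with the same topology, and the upper bound applies. ∎

*Remark 3.* The case $E=\mathbb R$ contains Theorem 3.1 of [FD]. It also supplies the compact set required by Wiggins' definition. The set of uniformly bounded functions used in [FD] is not equicontinuous, and so is not compact.

## 4. Discussions and Applications

*The backward shift.* Let $Z$ be any nonzero Fréchet space. There is a continuous linear injection $Z_0\to Z$, with $Z_0=\mathbb R^d$ if $\dim_{\mathbb R}Z=d<\infty$ and $Z_0=\ell^2$ otherwise. In the second case, send the basis of $\ell^2$ to a rapidly decreasing biorthogonal sequence. The space $Z_0^{\mathbb N}$ is Hilbertizable, and its shift has $m\equiv\dim Z_0$. So the shift on $Z^{\mathbb N}$ has chaotic minimal sets of every mean dimension $0<\alpha\le\dim_{\mathbb R}Z$. This contains Theorem 2.3 of [FD].

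*Systems without periodic points.* Let $E$ be a compact symmetric set of irrational numbers with $|E|>0$. A function of period $P\in\mathbb N$ has spectrum in $\mathbb Z/P$. Hence $T_1$ has no nonzero periodic point on $X_E$, and neither the Frequent Hypercyclicity Criterion nor the specification property of [BMP] holds. Theorem 2.4 still gives chaotic minimal sets of all mean dimensions up to $|E|$.

*The quantum harmonic oscillator.* The annihilation operator $\psi_n\mapsto\sqrt n\,\psi_{n-1}$ acts on the complex Schwartz space, which is nuclear. Every $\lambda$ is a simple eigenvalue, with eigenvector $\sum\lambda^n\psi_n/\sqrt{n!}$. So $D=2$. Its bounded chaotic motion has at most two real freedoms per step, and a minimal set attains this number.

*Differential operators.* Godefroy and Shapiro [GS] proved that $\phi(d/dz)$ is chaotic on the entire functions for every nonconstant $\phi$ of exponential type. If $\phi$ is a polynomial of degree $k$, then $D=2k$. Otherwise Picard's theorem gives $D=\infty$.

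Since mean dimension is a topological invariant, Theorem 2.4 also yields an obstruction to nonlinear changes of variables.

**Corollary 4.1.** *Let $T$ and $T'$ be operators on separable Hilbertizable Fréchet spaces. If a continuous injective map $h$, not necessarily linear, satisfies $h\circ T=T'\circ h$, then $D(T)\le D(T')$. In particular, the measure of the unimodular point spectrum, counted with multiplicity, is invariant under topological conjugacy.*

*Proof.* The map $h$ carries a minimal set of mean dimension $D(T)$ to a conjugate compact invariant set of $T'$. ∎

For example, the operators $d^k/dz^k$, $k\ge1$, are pairwise non-conjugate.

Some assumption on the space is necessary.

**Proposition 4.2.** *There is an operator on a separable complex Banach space for which every $\lambda\in\mathbb T$ is an eigenvalue and every compact invariant set has zero entropy.*

*Proof.* Let $\mathcal A$ be the Banach algebra of $\frac14$-Hölder functions on $\mathbb T$. Let $X\subseteq\mathcal A^*$ be the closed span of the evaluations $\delta_\lambda$. It is separable because $\lambda\mapsto\delta_\lambda$ is continuous. Put $(Tx)(\phi)=x(z\phi)$, so that $T\delta_\lambda=\lambda\delta_\lambda$.

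Let $K$ be compact and invariant. Choose $L$ satisfying (1), with components $\operatorname{Re}x(\phi_j)$. For a standard Gaussian vector $g$,
$$\langle g,L_Nx\rangle=\operatorname{Re}x\Big(\sum_j\phi_jP_j\Big),\qquad P_j(z)=\sum_{n<N}g_{j,n}z^n.$$
Bernstein's inequality gives $\|P_j\|_{\mathcal A}=O(N^{1/4}\|P_j\|_\infty)$. The Salem–Zygmund inequality gives $\mathbb E\|P_j\|_\infty=O(\sqrt{N\log N})$. Therefore
$$\mathbb E\sup_{x\in K}\langle g,L_Nx\rangle=o(N).$$
Sudakov's inequality bounds $r\sqrt{\log\mathcal N(r)}$ by a constant times this expectation, where $\mathcal N(r)$ is the Euclidean covering number of $L_NK$. So, for each $\eta>0$, the set $L_NK$ is covered by $e^{o(N)}$ balls of radius $\sqrt{\eta N}$.

Repeat the count in Step 3 of Proposition 2.1, with the centre of a covering ball in place of $\Pi y$. An $(N,\varepsilon)$-separated set then has at most
$$e^{o(N)}\binom{dN}{\lfloor\eta N\rfloor}(4b+1)^{\eta N}$$
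points. Letting $\eta\to0$ shows that the entropy is zero. ∎

When $D(T)=0$, Theorem 2.4 excludes positive entropy on compact invariant sets, but it does not exclude Wiggins chaos of zero entropy. It would be interesting to characterize that weaker behaviour.
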